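\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Quat}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost isometric embeddings and sphere packings]
{Sharp asymptotics for almost isometric embeddings
$l_2^m\to l_p^n$ and sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $m$ and $p\to\infty$ we find the asymptotics of the least $n$ such
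that $l_{2;\K}^m$ embeds into $l_{p;\K}^n$ with distortion $1+\eps$, where
$\K\in\{\R,\C,\Quat\}$, $\eps=o(1/p)$, and $\eps$ is not exponentially small
in $p$. When $\K P^{m-1}$ has dimension $2$, $8$ or $24$, the constant is given
by the densest sphere packing. For polynomially small $\eps$ the result extends
to all smooth norms of positive curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\R$, $\C$ or $\Quat$, and let $\delta=\dim_\R\K$. We fix $m\geq2$
and put $d=\delta(m-1)$. For an $m$-dimensional normed space $X$ over $\K$, let
$N(X,p,\eps)$ be the least $n$ for which some $\K$-linear map
$A:X\to l_{p;\K}^n$ satisfies
\[
 \|x\|\leq\|Ax\|_p\leq(1+\eps)\|x\|\qquad(x\in X).
\]
For $X=l_{2;\K}^m$ we write $N_\K(m,p,\eps)$.

For even $p$, the number $N_\K(m,p,0)$ is the least number of nodes in a
positive projective cubature formula of index $p$, see \cite{LS}. The classical
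bounds, collected in \cite{Ly}, give
\begin{equation}\label{eq:classical}
 (1+o(1))\frac{p^d}{\lambda_\K(m)}\leq N_\K(m,p,0)
 \leq(2^d+o(1))\frac{p^d}{\lambda_\K(m)}\qquad(p\to\infty),
\end{equation}
where
\[
 \lambda_\K(m)=4^d\,\frac{\Gamma(\delta m/2)\,\Gamma(d/2+1)}{\Gamma(\delta/2)}.
\]
Lyubich \cite{Ly}, following Yudin \cite{Yu}, raised the constant $1$ on the
left to
\begin{equation}\label{eq:yudin}
 y_d=4^d\,\Gamma(d/2+1)^2\,j_{d/2,1}^{-d},
\end{equation}
where $j_{d/2,1}$ is the first positive zero of the Bessel function $J_{d/2}$.
The true asymptotics is known only for $d=1$.

For $\eps>0$ the known results concern orders of magnitude. If $p>2$ and $\eps$
are fixed, the order in $m$ is $m^{p/2}$, see \cite{BDGJN}, and \cite{Sch,PT}
for arbitrary subspaces of $L_p$. If $m$ and a non-even $p$ are fixed, the
optimal order in $\eps$ for subspaces of $L_p$ is found in \cite{Li}. An
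asymptotic formula is available for $p=\infty$, where the problem is one of
approximation by polytopes. Its constant is the density of the thinnest
\emph{covering} of $\R^d$ by balls \cite{Schn}.

Here we obtain an asymptotic formula for finite $p$ in every dimension. Put
\[
 L=\log\frac1{p\eps}.
\]
Theorem \ref{thm:main} shows that if $L\to\infty$ and $L=o(p)$, then
\begin{equation}\label{eq:intro}
 N_\K(m,p,\eps)\sim s_d\,\frac{(2pL)^{d/2}}{\lambda_\K(m)} .
\end{equation}
The exponent $p$ need not be an integer. The constant $s_d$ depends only on
$d$, and it is tied to \emph{packings}: $1/s_d$ lies between the best lattice
packing density and the Cohn--Elkies bound. Thus \eqref{eq:intro} is explicit
for the eight spaces with $d=2,8,24$. For instance,
\[
 N_\R(9,p,\eps)\sim\frac{(pL)^4}{1680\,\pi^4}.
\]
The range of \eqref{eq:intro} covers all $n$ strictly between the orders
$p^{d/2}$ and $p^d$. At the latter order isometric embeddings appear for even
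$p$. For odd $p$ we also treat a range of superexponentially small $\eps$. In
Section \ref{sec:norms} we replace $l_{2;\K}^m$ by any smooth norm of positive
curvature; over $\R$ the answer is proportional to the centro-affine surface
area.

We do not determine the asymptotics in the isometric case $\eps=0$. There our
argument gives only a lower bound, see Section \ref{sec:asym}.

Several of the tools have known origins. The use of dense lattice packings in
cubature, and the assembling of a formula from local lattice pieces, go back to
Sobolev \cite{SV}. The cutoff functions in Section \ref{sec:measure} are those
of Ehrenpreis, see \cite[Section 1.4]{Ho}. The lower bound in
Proposition \ref{prop:lp} is the linear programming argument of \cite{Yu,CE}.
For point processes with equal weights it is proved by Cohen, Cohn and
Viazovska \cite{CCV}.

Throughout, $P=\K P^{m-1}$ carries the Riemannian distance $\theta$ defined by
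$\cos\theta(x,y)=|(x,y)|$ for unit vectors $x,y$. The volume element is $dy$,
and the total volume is $V=\pi^{d/2}\Gamma(\delta/2)/\Gamma(\delta m/2)$. As in
\cite{Ly}, $\Phi_\K(m,2k)$ is the space of functions on $P$ obtained by
restricting to the unit sphere the forms of degree $2k$ on $\R^{\delta m}$ that
are invariant under unit scalars. The open ball of radius $R$ about $0$ in
$\R^d$ is $B_R$, and $\hat g(\xi)=\int g(u)e^{-i\xi\cdot u}\,du$. The positive
constants $c,C$ may change from line to line. They may depend on the fixed data,
including a small parameter $\eta>0$, but not on $p,\eps,k,\tau$.

\section{Basic theory}

A \emph{flat formula} is a positive measure $\nu$ on $\R^d$ such that
$\int(1+|u|)^{-d-1}d\nu<\infty$ and
\begin{equation}\label{eq:flat}
 \int g\,d\nu=\int g\,du
\end{equation}
for every Schwartz function $g$ whose Fourier transform has compact support in
$B_1$. A translate of a flat formula is a flat formula. We put
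\[
 D(\nu)=\liminf_{R\to\infty}\frac{\#(B_R\cap\supp\nu)}{|B_R|},\qquad
 \rho_d=\inf_\nu D(\nu),\qquad s_d=\frac{(4\pi)^d}{|B_1|}\,\rho_d .
\]
Since $V|B_1|=(4\pi)^d/\lambda_\K(m)$, we have
\begin{equation}\label{eq:norm}
 \rho_dV=s_d/\lambda_\K(m).
\end{equation}

Apply \eqref{eq:flat} to the translates of one admissible function $g\geq0$
with $g\geq1$ on $B_1$. This gives
\begin{equation}\label{eq:bounded}
 \nu(a+B_1)\leq C\qquad(a\in\R^d),
\end{equation}
with $C$ depending only on $d$. Integrating the same identities over $a\in B_R$
and using \eqref{eq:bounded}, we get $\nu(B_R)\sim|B_R|$ as $R\to\infty$.

Let $\Delta_d^{\rm lat}$ be the largest density of a lattice packing of balls
in $\R^d$. The Cohn--Elkies bound \cite{CE} is
\[
 \Delta_d^{\rm LP}=\inf_\varphi\ 2^{-d}|B_1|\,\varphi(0)/\hat\varphi(0).
\]
Here $\varphi$ runs over the real even Schwartz functions such that
$\varphi\leq0$ outside $B_1$, $\hat\varphi\geq0$ and $\hat\varphi(0)>0$.

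\begin{prop}\label{prop:lp}
$1/\Delta_d^{\rm LP}\leq s_d\leq1/\Delta_d^{\rm lat}$. In particular,
$0<\rho_d<\infty$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a lattice of minimal length $1$ and covolume $v$. Its packing
density is $2^{-d}|B_1|/v$. By Poisson summation, the lattice $2\pi\Lambda^*$
with weights $(2\pi)^d/v$ is a flat formula, and $D=v/(2\pi)^d$ for it. This
gives the upper bound.

Now let $D(\nu)<\infty$, so that $\nu=\sum w_u\delta_u$ is discrete. Take
$\varphi$ as above. After an arbitrarily small dilation we have $\varphi\leq0$
outside $B_r$ for some $r<1$. Choose an even cutoff $0\leq\chi\leq1$ in
$C_c^\infty(B_1)$ that equals $1$ on $B_r$. Then
$\varphi_1=\chi\varphi\geq\varphi$. If $\nu_R$ is the restriction of $\nu$ to
$B_R$, then
\begin{align*}
 \hat\varphi(0)\sum_{u\in B_R}w_u^2
 &\leq\iint\hat\varphi(u-v)\,d\nu_R(u)\,d\nu_R(v)
  =\int\varphi\,|\hat\nu_R|^2\,d\xi\\
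 &\leq\int\varphi_1|\hat\nu_R|^2\,d\xi
  =\int(\hat\varphi_1*\nu_R)\,d\nu_R .
\end{align*}
By \eqref{eq:flat}, $\hat\varphi_1*\nu\equiv(2\pi)^d\varphi(0)$. By
\eqref{eq:bounded}, the last integral is therefore
$(2\pi)^d\varphi(0)|B_R|+o(R^d)$. On the other hand,
$\sum_{u\in B_R}w_u^2\geq\nu(B_R)^2/\#(B_R\cap\supp\nu)$. Hence
$D(\nu)\geq\hat\varphi(0)/((2\pi)^d\varphi(0))$.
\end{proof}

For $\tau\geq1$ define the dilate $\nu^\tau$ by
$\int g\,d\nu^\tau=\tau^{-d}\int g(u/\tau)\,d\nu(u)$. It also satisfies
\eqref{eq:bounded}, uniformly in $\tau$.

\begin{lemma}\label{lem:local}
Let $\eta>0$ and $\tau\geq1$.

{\rm(i)} For every flat formula $\nu$ and every Schwartz function $g$,
\[
 \Bigl|\int g\,d\nu^\tau-\int g\,du\Bigr|\leq
 C\sum_{|\alpha|\leq d+1}\ \int_{|\xi|\geq\tau/(1+\eta)}
 |\partial^\alpha\hat g(\xi)|\,d\xi ,
\]
where $C$ depends only on $d$ and $\eta$.

{\rm(ii)} For every compact $U\subset\R^d$ there is a discrete flat formula
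$\nu$ such that $\nu^\tau$ has at most $(1+\eta)\rho_d\tau^d|U|$ atoms in $U$.
\end{lemma}

\begin{proof}
(i) Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/(1+\eta)}$, and put
$\hat g_1=(1-\chi(\cdot/\tau))\hat g$. The measure $\nu^\tau$ integrates
$g-g_1$ exactly, and $\int g_1\,du=0$. By \eqref{eq:bounded},
\[
 \Bigl|\int g_1\,d\nu^\tau\Bigr|\leq C\sup_u\,(1+|u|)^{d+1}|g_1(u)|
 \leq C\sum_{|\alpha|\leq d+1}\|\partial^\alpha\hat g_1\|_1 .
\]
Now apply the Leibniz rule.

(ii) Take $\nu$ with $D(\nu)<(1+\eta)\rho_d$. Average the number of its atoms
in $a+\tau U$ over $a\in B_R$. The lower limit of this average as $R\to\infty$
is at most $D(\nu)\tau^d|U|$, so some translate of $\nu$ is suitable.
\end{proof}

The next lemma goes in the opposite direction, from a manifold to $\R^d$. Fix
a radial Schwartz function $f$ with $\hat f(0)=1$, $\hat f>0$ on $B_1$ and
$\hat f=0$ outside $B_1$. Its restriction $F$ to a line through the origin is
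an even Schwartz function with spectrum in $[-1,1]$.

\begin{lemma}\label{lem:blow}
Let $M$ be a closed Riemannian manifold of dimension $d$. For a sequence
$\tau\to\infty$, let $\mu_\tau$ be positive measures of bounded total mass,
supported on $n_\tau$ points of $M$. Suppose that the functions
\[
 H_\tau(x)=\tau^d\int F(\tau\dist(x,y))\,d\mu_\tau(y)
\]
tend to $1$ in $L_1(M)$. Then $\liminf n_\tau/\tau^d\geq\rho_d\vol M$.
\end{lemma}

\begin{proof}
We may assume that $n_\tau/(\tau^d\vol M)\to\rho<\infty$. Choose $x\in M$ and
an orthonormal frame at $x$ uniformly at random. Restrict $\tau^d\mu_\tau$ to a
ball of small fixed radius about $x$, and let $\nu_\tau$ be the image of this
measure under $\tau\exp_x^{-1}$. By Fubini's theorem,
\begin{equation}\label{eq:mean}
 \mathbb E\,\tau^d\!\int h(\tau\dist(x,y))\,d\mu_\tau(y)
 \leq C\int h(|u|)\,du\qquad(h\geq0),
\end{equation}
and the mean number of atoms of $\nu_\tau$ in $B_R$ tends to $\rho|B_R|$.

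By \eqref{eq:mean}, the random measures $\nu_\tau$ are tight in the vague
topology. Passing to a subsequence and using Skorokhod's representation, we
may assume that $\nu_\tau\to\nu$ almost surely. Fatou's lemma gives
$\mathbb E\int(1+|u|)^{-d-1}d\nu<\infty$. The number of points of the support
in an open ball is lower semicontinuous under vague convergence. Hence two more
applications of Fatou's lemma give $\mathbb E\,D(\nu)\leq\rho$.

It remains to check \eqref{eq:flat} almost surely. Fix $a\in\R^d$. The point
$x_a=\exp_x(a/\tau)$ is uniformly distributed, because the geodesic flow
preserves the Liouville measure. Thus $H_\tau(x_a)\to1$ in probability. Also
$\tau\dist(x_a,\exp_x(u/\tau))\to|u-a|$ locally uniformly in $u$. By
\eqref{eq:mean}, the points $y$ with $\tau\dist(x,y)>R$ contribute $O(1/R)$ to
$H_\tau(x_a)$ in the mean, uniformly in $\tau$. Therefore $(f*\nu)(a)=1$ almost
surely, and by continuity $f*\nu\equiv1$ almost surely. Each function $g$ in
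\eqref{eq:flat} equals $f*g_1$ with a Schwartz function $g_1$. So
$\int g\,d\nu=\int g_1\,du=\int g\,du$.
\end{proof}

\section{A measure $\mu_k$}\label{sec:measure}

We now carry flat formulas over to $P$. The relative loss in the number of
nodes is arbitrarily small, and the error is exponentially small.

\begin{prop}\label{prop:measure}
For every $\eta>0$ there is $c>0$ with the following property. For all large
$k$ there is a positive measure $\mu_k$ on $P$, supported on at most
$(1+\eta)\rho_dV(2k)^d$ points, such that
\begin{equation}\label{eq:exp}
 \Bigl|\int\phi\,d\mu_k-\int\phi\,dy\Bigr|\leq e^{-ck}\|\phi\|_\infty
 \qquad(\phi\in\Phi_\K(m,2k)).
\end{equation}
\end{prop}

\begin{proof}
Let $\|\phi\|_\infty=1$. For a unit vector $x$ consider the affine chart
$\psi(u)=[x+u]$, $u\in x^\perp\cong\R^d$. In this chart $dy=\omega(u)\,du$ with
$\omega(u)=(1+|u|^2)^{-\delta m/2}$.

Let $v\in\R^d$ be a unit vector. We can write $x+u+sv=bv'+(s+u\cdot v)v$, where
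$b\geq1$ and $v,v'$ are orthonormal over $\R$. On the unit circle of the real
plane spanned by $v,v'$, the function $\phi$ is a trigonometric polynomial $T$
of degree at most $2k$, bounded by $1$. Thus
\[
 \phi(\psi(u+sv))=T\Bigl(\arctan\frac{s+u\cdot v}{b}\Bigr).
\]
We have $|T(z)|\leq e^{2k|\operatorname{Im}z|}$ and
$|\operatorname{Im}\arctan z|\leq\artanh|\operatorname{Im}z|$. Hence this
function of $s$ is holomorphic in the disk $|s|\leq1/2$, and there
\begin{equation}\label{eq:growth}
 |\phi(\psi(u+sv))|\leq\exp(2k\artanh|s|).
\end{equation}

Next we build a partition of unity. Embed $P$ in the space of Hermitian
matrices by $[y]\mapsto yy^*/|y|^2$. Tile this space by small equal cubes $Q$
whose boundaries meet $P$ in a set of volume zero; almost every translate of a
grid has this property. Let $Q_\beta$ be the closed $\beta$-neighborhood of
$Q$. For each $Q$ with $Q_\beta\cap P\neq\emptyset$, take an affine chart
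$\psi_Q$ centered at a point of this set, and put
$U_Q=\psi_Q^{-1}(Q_\beta\cap P)$. If first the cubes and then $\beta$ are small
enough, the sets $U_Q$ are compact subsets of $B_1$ and
\begin{equation}\label{eq:volume}
 \sum_Q|U_Q|\leq(1+\eta)V .
\end{equation}
These choices do not depend on $k$.

Let $J=[c_1k]$, where $c_1>0$ is chosen below. Rescale a fixed smooth
probability density so that it is supported in the ball of radius $\beta/J$.
Let $\chi_Q$ be the convolution of the indicator of $Q$ with $J$ copies of this
density. Then $\chi_Q\geq0$, $\supp\chi_Q\subset Q_\beta$ and $\sum_Q\chi_Q=1$.
Placing at most one derivative on each factor, we get
\[
 |\partial^\alpha\chi_Q|\leq(C_1J)^{|\alpha|}\qquad(|\alpha|\leq J).
\]
So the Taylor polynomial of $\chi_Q$ of degree $J$ about any point is bounded
by $\exp(C_1J\|w\|_1)$ at every complex increment $w$.

Put $g=(\chi_Q\phi)\circ\psi_Q\cdot\omega$, a smooth function supported in
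$U_Q$. Let $g_\alpha(u)=u^\alpha g(u)$, $|\alpha|\leq d+1$, and let $u\in U_Q$.
The functions $\psi_Q(u+sv)$ and $\omega(u+sv)$ are holomorphic for
$|s|\leq1/2$, and they are uniformly bounded there together with their first
derivatives. Replace $\chi_Q$ by its Taylor polynomial about $\psi_Q(u)$ and
use \eqref{eq:growth}. We see that $g_\alpha(u+sv)$ has the same derivatives of
order at most $J$ at $s=0$ as a holomorphic function bounded by
\[
 C\exp\bigl(C_2J|s|+2k\artanh|s|\bigr)\qquad(|s|\leq1/2).
\]
The constant $C_2$ does not depend on $c_1$.

Put $\Omega=2k(1+\eta)$. Choose $c_1<1$ so small that on the circle
$|s|=J/\Omega$ the exponent above is at most $\Omega|s|=J$. Cauchy's inequality
gives
\[
 |\partial_v^Jg_\alpha|\leq C\,J!\,e^J(\Omega/J)^J\leq C\sqrt J\,\Omega^J .
\]
Integrating by parts $J$ times in the direction $v=\xi/|\xi|$, we obtain
\begin{equation}\label{eq:decay}
 |\partial^\alpha\hat g(\xi)|=|\hat g_\alpha(\xi)|
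 \leq C\sqrt J\,(\Omega/|\xi|)^J .
\end{equation}

Let $\tau=(1+\eta)^2\Omega$. For each $Q$ take the flat formula $\nu_Q$ that
Lemma \ref{lem:local}(ii) provides for $U_Q$, and put
\[
 \mu_k=\sum_Q\chi_Q\cdot(\psi_Q)_*(\omega\,\nu_Q^\tau).
\]
By Lemma \ref{lem:local}(i) and \eqref{eq:decay}, the left side of
\eqref{eq:exp} is at most $Ck^{d+1}(1+\eta)^{-J}$. By \eqref{eq:volume}, the
number of atoms is at most $(1+\eta)^{3d+2}\rho_dV(2k)^d$. It remains to start
with a smaller $\eta$.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\K$ and $m\geq2$ be fixed, let $p\to\infty$, and let
$L=\log(1/(p\eps))$. Then
\[
 N_\K(m,p,\eps)\sim s_d\,\frac{t^d}{\lambda_\K(m)}
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $p$ is real, $L\to\infty$, $L=o(p)$, and $t=\sqrt{2pL}$;
\item[(b)] $p$ is an odd integer, $L/p\to\infty$, $L=o(p^2)$, and
$t=p\,\eps^{-1/p}/e$.
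\end{enumerate}
\end{theorem}

\begin{proof}
Put $q=p/2$ and $k_0=t/2$. In both cases
\begin{equation}\label{eq:range}
 L+\log p=o(k_0).
\end{equation}
Let $c_q=\int|(x,y)|^p\,dy$; this number has the order $q^{-d/2}$. For a
measure $\mu$ on $P$ put
\[
 (T\mu)(x)=c_q^{-1}\int|(x,y)|^p\,d\mu(y).
\]
The coordinates of a linear map are inner products with fixed vectors. Hence
$N_\K(m,p,\eps)$ is the least size of the support of a positive measure $\mu$
with
\begin{equation}\label{eq:T}
 1\leq T\mu\leq(1+\eps)^p .
\end{equation}
Note that $1+e^{-L}\leq(1+\eps)^p\leq1+2e^{-L}$ for large $L$.

The space $\Phi_\K(m,2k)$ is the orthogonal sum of the spaces of invariant
harmonics of degrees $2j$, $0\leq j\leq k$. By the addition formula
\cite{LS,Ly}, their reproducing kernels are the Jacobi polynomials in
$z=\cos^2\theta$ for the weight $z^{\delta/2-1}(1-z)^{d/2-1}$. So $T$ acts on
the $j$th space as a scalar $\gamma_j$. Rodrigues' formula and $j$ integrations
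by parts give
\[
 \gamma_j=\prod_{i=0}^{j-1}\frac{q-i}{q+\delta m/2+i}.
\]
In particular, $|\gamma_j|$ does not increase with $j$. Let $k\sim bk_0$ with a
fixed $b>0$. In case (a) we have $k=o(q)$, and
\begin{equation}\label{eq:gammaa}
 \log\gamma_k\sim-k^2/q\sim-b^2L .
\end{equation}
In case (b) we have $k/q\to\infty$ and $\log k=o(q)$. Stirling's formula gives
\begin{equation}\label{eq:gammab}
 |\gamma_k|=
 \frac{\Gamma(q+1)\Gamma(q+\delta m/2)\Gamma(k-q)}{\pi\,\Gamma(k+q+\delta m/2)}
 =\Bigl(\frac q{ek}\Bigr)^{p}e^{o(p)}=e^{-L}\,b^{-p}\,e^{o(p)} .
\end{equation}

\emph{Lower bound.} Let $\mu$ satisfy \eqref{eq:T}. Its total mass is
$\int T\mu\,dx\leq2V$. Take $k=[(1-\eta)k_0]$. Let $E$ be the orthogonal
projection of the signed measure $\mu-dy$ onto $\Phi_\K(m,2k)$. By Parseval's
identity and \eqref{eq:gammaa} or \eqref{eq:gammab},
\begin{equation}\label{eq:E}
 \|E\|_2\leq\|T\mu-1\|_2/|\gamma_k|\leq Ce^{-L}/|\gamma_k|\longrightarrow0 .
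\end{equation}
Put $\tau=2k$ and
\[
 \phi_x(y)=\tau^d\sum_{l\in\Z}F\bigl(\tau(\theta(x,y)+\pi l)\bigr).
\]
By Poisson summation this is a polynomial of degree at most $k$ in
$\cos2\theta$, so $\phi_x\in\Phi_\K(m,2k)$. Since $0\leq\theta\leq\pi/2$, the
terms with $l\neq0$ contribute $o(1)$ uniformly. Also $\|\phi_x\|_1=O(1)$ and
$\int\phi_x\,dy\to\int f\,du=1$. Now
\[
 \int\phi_x\,d\mu=\int\phi_x\,dy+\int\phi_xE\,dy .
\]
By Schur's test, the last term has norm $O(\|E\|_2)$ in $L_2(P)$ as a function
of $x$. Thus Lemma \ref{lem:blow} applies, and
\[
 \liminf N_\K(m,p,\eps)/t^d\geq(1-\eta)^d\rho_dV .
\]

\emph{Upper bound.} We shall find $k\sim(1+\eta)k_0$ and polynomials $G_\pm$ of
degree at most $k$, bounded by $2$ on $[0,1]$, such that
\begin{equation}\label{eq:sandwich}
 G_-(z)\leq z^q\leq G_+(z)\quad(0\leq z\leq1),\qquad
 \int(G_+-G_-)(\cos^2\theta)\,dy=o(c_qe^{-L}).
\end{equation}
Given these, apply \eqref{eq:exp} to the functions
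$y\mapsto G_\pm(|(x,y)|^2)$. In view of \eqref{eq:range}, we get
\[
 \|T\mu_k-1\|_\infty\leq o(e^{-L})+2e^{-ck}/c_q=o(e^{-L}).
\]
So a multiple of $\mu_k$ satisfies \eqref{eq:T}, and
\[
 \limsup N_\K(m,p,\eps)/t^d\leq(1+\eta)^{d+1}\rho_dV .
\]
Together with the lower bound and \eqref{eq:norm}, this proves the theorem as
$\eta\to0$.

We construct $G_\pm$ in case (a). Let $r=\lceil(1+\eta)k_0/d\rceil$ and
$k=d(r-1)$. The relation
\[
 W(\cos^2\theta)=\Bigl(\frac{\sin r\theta}{r\sin\theta}\Bigr)^{2d}
\]
defines a polynomial $W$ of degree $k$ with all roots $z_1,\dots,z_k$ in
$[0,1)$. Let $G_-$ be the Hermite interpolation polynomial of $z^q$ at these
roots. Since $k=o(q)$, the derivatives of $z^q$ of order at most $k+1$ are
continuous and nonnegative on $[0,\infty)$.

The quotient $(z^q-G_-(z))/W(z)$ is a positive multiple of the divided
difference of $z^q$ at $z_1,\dots,z_k,z$. It is therefore nonnegative and
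nondecreasing for $z\geq0$. Newton's interpolation formula shows that
$G_-(\zeta)\geq0$ for $\zeta>1$. Consequently,
\[
 0\leq z^q-G_-(z)\leq a\,W(z)\quad(0\leq z\leq1),\qquad a=\zeta^q/W(\zeta).
\]
Put $G_+=G_-+aW$, and take $\zeta=\cosh^2h$ with $h=dr/q$. Then $h\to0$, and
$rh$ has the order $L$. Hence
\[
 a=(\cosh h)^{2q}\Bigl(\frac{r\sinh h}{\sinh rh}\Bigr)^{2d}
 \leq CL^{2d}e^{qh^2-2drh}\leq CL^{2d}e^{-(1+\eta)^2L}=o(e^{-L}).
\]
Finally, $0\leq W(\cos^2\theta)\leq\min(1,C(r\theta)^{-2d})$. So the integral
of $W$ over $P$ is $O(r^{-d})=O(c_q)$, and \eqref{eq:sandwich} follows.

In case (b) take $k=[(1+\eta)k_0]$, and let $G$ be the $k$th partial sum of the
Jacobi series of $z^q$. The $j$th reproducing kernel is bounded by $Cj^{d-1}$.
For $j\geq k$ and $q\geq d+1$ we have
$|\gamma_{j+1}/\gamma_j|\leq1-q/j\leq(j/(j+1))^{d+1}$. Therefore, by
\eqref{eq:gammab},
\[
 a:=\max_{[0,1]}|z^q-G(z)|\leq Cc_q\sum_{j>k}|\gamma_j|j^{d-1}
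 \leq Cc_qk^d|\gamma_k|=o(c_qe^{-L}).
\]
Thus $G_\pm=G\pm a$ satisfy \eqref{eq:sandwich}.
\end{proof}

Since $N_\K(m,p,\eps)$ is monotone in $\eps$, case (a) can be inverted.

\begin{cor}
Let $p\to\infty$, $n/p^{d/2}\to\infty$ and $n/p^d\to0$. Then the least
distortion of a linear embedding $l_{2;\K}^m\to l_{p;\K}^n$ is
\[
 1+\frac1p\exp\Bigl(-\frac{1+o(1)}{2p}
 \Bigl(\frac{\lambda_\K(m)\,n}{s_d}\Bigr)^{2/d}\Bigr).
\]
\end{cor}

\section{Smooth norms}\label{sec:norms}

Let $X$ be $\K^m$ with a norm whose square is $C^\infty$ away from $0$ and has
a positive definite real Hessian there. For $\|y\|=1$, let $y^*$ be the unique
$\K$-linear functional of norm $1$ with $y^*(y)=1$. Every nonzero functional is
a positive multiple of some $y^*$.

The kernel $K(x,y)=|y^*(x)|$, where $\|x\|=\|y\|=1$, is a continuous function
on $P\times P$. It equals $1$ on the diagonal, is smooth near it, and is less
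than $1$ elsewhere. Identify the tangent space of $P$ at $y$ with $\ker y^*$.
Then the expansion
\[
 \|y+u\|^2=1+g_y(u)+O(|u|^3)\qquad(u\in\ker y^*)
\]
defines a Riemannian metric $g$ on $P$. In this section distances and volumes
refer to $g$, and $V(X)$ is the total volume. We have
$\log K=-\frac12\dist^2+O(\dist^3)$ near the diagonal, and hence
\begin{equation}\label{eq:gauss}
 K(x,y)^p\leq\exp(-cp\dist(x,y)^2)\qquad(x,y\in P).
\end{equation}

\begin{theorem}\label{thm:norms}
If $p\to\infty$, $L\to\infty$ and $L=O(\log p)$, then
\[
 N(X,p,\eps)\sim\rho_d\,V(X)\,(2pL)^{d/2}.
\]
\end{theorem}

\begin{proof}
Put $(T\mu)(x)=(p/2\pi)^{d/2}\int K(x,y)^p\,d\mu(y)$. As before, $N(X,p,\eps)$
is the least size of the support of a positive measure satisfying \eqref{eq:T}.
Fix an integer $A$ such that $p^{d-A}=o(e^{-L})$.

Work in a chart near a point $z$. Let $x$ and $y$ have the coordinates
$z+v/\sqrt p$ and $z+w/\sqrt p$. For $|v|,|w|\leq2p^{1/12}$, the terms of
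$p\log K$ of order at least three in $(v,w)$ are $O(p^{-1/4})$ in total. So
Taylor's formula gives, in this range,
\begin{equation}\label{eq:taylor}
 K(x,y)^p=e^{-g_z(v-w)/2}\bigl(1+p^{-1/2}R(v,w)\bigr)+O(p^{-A}).
\end{equation}
Here $R$ is a polynomial whose degree and coefficients are bounded uniformly in
$z$ and $p$.

\emph{Upper bound.} For a smooth function $b$, Laplace's method gives a uniform
asymptotic expansion $T(b\,dy)\sim b+p^{-1}D_1b+p^{-2}D_2b+\cdots$, where the
$D_j$ are differential operators with smooth coefficients. Solving recursively,
we find smooth functions $b_1,\dots,b_A$ such that $b=1+\sum_jp^{-j}b_j$
satisfies $T(b\,dy)=1+O(p^{-A})$. For large $p$ we have $b>0$.

Choose a finite smooth partition of unity $\chi_i\geq0$, independent of $p$,
with the following properties. The support $U_i$ of $\chi_i$ lies in a chart in
which $g_z(u)\leq|u|^2$, and the coordinate volumes satisfy
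$\sum|U_i|\leq(1+\eta)V(X)$. Slightly rescaled normal charts on small cells
with thin overlaps will do. Let $\tau=(1+\eta)^2\sqrt{2pL}$. In the coordinate
expression of $\chi_ib\,dy$, replace Lebesgue measure by the measure
$\nu_i^\tau$ that Lemma \ref{lem:local}(ii) provides for $U_i$. Let $\mu$ be
the sum of the resulting measures. It has at most
$(1+\eta)^{2d+2}\rho_dV(X)(2pL)^{d/2}$ atoms.

We estimate the change in $T(\chi_ib\,dy)(x)$ caused by this replacement. By
\eqref{eq:gauss}, it is exponentially small unless $x$ lies in a fixed small
neighborhood of $U_i$. For such $x$ take $z=x$ in \eqref{eq:taylor}, and expand
$\chi_ib$ and the volume density as well. In the variable $w$, the integrand is
$e^{-g_x(w)/2}$ times a polynomial of bounded degree and coefficients, plus a
remainder. The remainder is $O(p^{-A})$ for $|w|\leq p^{1/12}$ and
$O(e^{-c|w|^2})$ elsewhere. In the same variable, $p^{d/2}\nu_i^\tau$ is the
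dilate of a flat formula with parameter $\tau/\sqrt p=(1+\eta)^2\sqrt{2L}$.

Apply Lemma \ref{lem:local}(i) to the main term and \eqref{eq:bounded} to the
remainder. The change is at most
\[
 CL^Ce^{-(1+\eta)^2L}+Cp^{d-A}=o(e^{-L}).
\]
Thus a multiple of $\mu$ satisfies \eqref{eq:T}.

\emph{Lower bound.} Let $\mu$ satisfy \eqref{eq:T}. Then every ball of radius
$p^{-1/2}$ has measure $O(p^{-d/2})$, and the total mass is bounded. Put
\[
 \tau_1=(1-\eta)\sqrt{2L},\qquad f_1(w)=\tau_1^df(\tau_1w),\qquad
 \hat h(\xi)=e^{|\xi|^2/2}\hat f_1(\xi).
\]
Then $\int h=1$, and the convolution of $h$ with the standard Gaussian density
is $f_1$. Each Schwartz seminorm of $h$ is $O(L^Ce^{(1-\eta)^2L})=o(e^L)$.
Since $e^L\leq p^C$, all moments of $|h|$ over $|v|>p^{1/12}$ decay faster than
any power of $p$.

Use normal coordinates at $z$, and integrate $(T\mu)(x)=1+O(e^{-L})$ against
$h(v)$ over $|v|\leq p^{1/12}$. This gives
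\[
 p^{d/2}\int I(y)\,d\mu(y)=1+o(1),\qquad
 I(y)=(2\pi)^{-d/2}\int_{|v|\leq p^{1/12}}h(v)K(x,y)^p\,dv .
\]
We can write $R(v,w)e^{-|v-w|^2/2}=\mathcal D_we^{-|v-w|^2/2}$, where
$\mathcal D$ is a differential operator in $w$ with polynomial coefficients.
Its order, degrees and coefficients are bounded. So for $|w|\leq2p^{1/12}$,
formula \eqref{eq:taylor} gives
\[
 I(y)=f_1(w)+p^{-1/2}\mathcal Df_1(w)+O(e^Lp^{-A}),\qquad
 |\mathcal Df_1(w)|\leq CL^C(1+|w|)^{-d-1}.
\]
Put $\tau=\tau_1\sqrt p$. For the remaining $y$, both $I(y)$ and
$F(\tau\dist(z,y))$ decay faster than any power of $p$. Using the bound on the
measure of small balls, we conclude that
\[
 \tau^d\int F(\tau\dist(z,y))\,d\mu(y)=1+o(1)
\]
uniformly in $z$. By Lemma \ref{lem:blow}, $\mu$ has at least
$(1-o(1))\rho_dV(X)\tau^d$ atoms. Now let $\eta\to0$.
\end{proof}

\begin{remark}
For $\K=\R$, $g$ is the centro-affine metric of the unit sphere of $X$, and
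$2V(X)$ is its centro-affine surface area. This area is largest exactly for
ellipsoids \cite{Lu}. So, in the range of Theorem \ref{thm:norms}, the
Euclidean norm needs asymptotically more coordinates than any other real norm
of the class considered.
\end{remark}

\section{Asymptotic analysis}\label{sec:asym}

Klartag \cite{Kl} proved that $\Delta_d^{\rm lat}\geq cd^22^{-d}$. The
auxiliary functions of OpenAI quoted in \cite[Section 3]{CCV} give
$\Delta_d^{\rm LP}\leq(e/2\pi)^{d/2+o(d)}$. Hence, by
Proposition \ref{prop:lp},
\[
 (2\pi/e)^{d/2+o(d)}\leq s_d\leq C\,2^d/d^2\qquad(d\to\infty),
\]
with an absolute constant $C$.

The proof of the lower bound in Theorem \ref{thm:main} applies to an exact
cubature formula of index $p$, with $k=p/2$ and $E=0$. It gives
\begin{equation}\label{eq:exact}
 \liminf_{p\to\infty}p^{-d}N_\K(m,p,0)\geq s_d/\lambda_\K(m).
\end{equation}
For large $d$ this is exponentially better than \eqref{eq:yudin}. Indeed,
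$y_d^{1/d}\to4/e=1.471\ldots$, while $\sqrt{2\pi/e}=1.520\ldots$.

\begin{remark}
Proposition \ref{prop:measure} explains why the gap in \eqref{eq:classical} is
hard to close from below. Suppose that a lower bound for cubature formulas
remains valid when their error decays faster than any power of $p$. Then its
constant cannot exceed $s_d$. If such a bound reached $2^{d-o(d)}$, it would
prove that $\Delta_d^{\rm lat}=2^{-d+o(d)}$.
\end{remark}

\section{The cases $d=2,8,24$}

Schwartz functions proving $\Delta_d^{\rm LP}=\Delta_d^{\rm lat}$ were
constructed in \cite{Vi} for $d=8$ and in \cite{CKMRV} for $d=24$. For $d=2$
such a function is given in the computer-assisted preprint \cite{OA}, on which
only the statements about $d=2$ depend. Proposition \ref{prop:lp} now
determines $s_d$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$d$ & spaces $\K^m$ & $s_d$ & $y_d$\\ \hline
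$2$ & $\R^3,\ \C^2$ & $2\sqrt3/\pi\approx1.103$ & $\approx1.090$\\ \hline
$8$ & $\R^9,\ \C^5,\ \Quat^3$ & $384/\pi^4\approx3.94$ & $\approx3.43$\\ \hline
$24$ & $\R^{25},\ \C^{13},\ \Quat^7$ & $12!/\pi^{12}\approx518$
 & $\approx292$\\ \hline
\end{tabular}
\end{center}

\smallskip
For example, if $L\to\infty$ and $L=o(p)$, then
\begin{align*}
 N_\R(3,p,\eps)&\sim\frac{\sqrt3}{2\pi}\,pL, &
 N_\C(2,p,\eps)&\sim\frac{\sqrt3}{4\pi}\,pL,\\
 N_\R(9,p,\eps)&\sim\frac{(pL)^4}{1680\,\pi^4}, &
 N_\R(25,p,\eps)&\sim\frac{12!}{24!}\Bigl(\frac{pL}{2\pi}\Bigr)^{12}.
\end{align*}
In all eight cases, asymptotically optimal embeddings are obtained by placing
the coordinate functionals on patches of the hexagonal lattice, of $E_8$, or of
the Leech lattice.

Whether \eqref{eq:exact} is an equality in these cases remains open. An exact
formula of that size would satisfy about $2^d/s_d$ equations per node, that is,
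about $3.6$, $65$ and $32000$. A node carries only $d+1$ parameters, so a
count of parameters gives no reason to expect equality.

\end{document}
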